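\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\s}{\mathbf{s}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\A{\mathcal{A}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Chowla and Sarnak conjectures with large shifts]{Equivalence of the logarithmically averaged Chowla and Sarnak conjectures, uniformly in the shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
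Tao proved that the logarithmically averaged Chowla conjecture, with fixed shifts, is equivalent to the logarithmically averaged Sarnak conjecture. We extend this equivalence to shifts as large as the variable of summation. For the Liouville function $\lambda$, the bound
$$ \sum_{X/\omega \leq n \leq X} \frac{\lambda(n+h_1)\cdots\lambda(n+h_k)}{n} = o_{\omega\to\infty}(\log\omega) $$
holds for every $k$, uniformly in distinct $0\leq h_i\leq X/\omega$, if and only if a logarithmically averaged Sarnak conjecture holds for the zero entropy actions of every $\Z^d$. The equivalence holds one rank $d$ at a time, and for general completely multiplicative functions the rank cannot be lowered. It comes from an unconditional inequality: correlations of multiplicative functions, of any order, are bounded by correlations with deterministic functions, with constant one. We prove a similar equivalence for the Mauduit--S\'ark\"ozy correlation measure at almost all scales. The main tool is a random sampling argument, which replaces both the entropy decrement argument and the inverse theorem for the Gowers norms.
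\end{abstract}

\maketitle

\section{Introduction}

Write $\lambda(n)=(-1)^{\Omega(n)}$ for the Liouville function. Chowla \cite{chowla} conjectured that $\lambda(n+h_1)\cdots\lambda(n+h_k)$ has mean zero for fixed distinct $h_1,\dots,h_k$, and Sarnak \cite{sarnak} conjectured that $\lambda$ is orthogonal to every sequence observed in a dynamical system of zero entropy. Tao \cite[Theorem 1.8]{tao} showed that the two conjectures become equivalent after logarithmic averaging, and that both are then equivalent to the local Gowers uniformity of $\lambda$. Later work includes a passage to ordinary averages along a subsequence \cite{gkl}, an ergodicity criterion \cite{fran}, a reduction to systems of low mean complexity \cite{hxy}, and a description of Sarnak's conjecture through Pinsker factors \cite{kklr}.

The shifts in the Chowla conjecture are fixed in all of these results. Our subject is the following stronger statement.

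\begin{conjecture}[Uniform logarithmically averaged Chowla conjecture]\label{unif}
Let $k\geq 1$. Then
$$ \sum_{X/\omega \leq n \leq X} \frac{\lambda(n+h_1)\cdots\lambda(n+h_k)}{n} = o_{\omega\to\infty}(\log\omega) $$
for all $2\leq\omega\leq X$ and all integers $0\leq h_1<\dots<h_k\leq X/\omega$.
\end{conjecture}

For fixed shifts this is known when $k=2$ \cite{tao2} and when $k$ is odd \cite{tt}. The preprints \cite{openai}, \cite{lichtman} remove the logarithmic averaging when $k=2$. For $k=2$ and growing shifts, see Guo \cite{guo} and the references there. The method of \cite{tao} does not reach large shifts. If $1,h_1,\dots,h_k$ span a group that looks like $\Z^d$ at bounded height, then dilating the shifts by primes of size $P$ produces a window of about $P^d$ values of $\lambda$. The entropy decrement argument has to weigh this window against the residues of $n$ modulo those primes, which carry only $O(P)$ bits.

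We will see that Conjecture \ref{unif} corresponds to Sarnak's conjecture for several commuting transformations. A \emph{$\Z^d$-system} $(Y,T)$ is an action $(T^x)_{x\in\Z^d}$ by homeomorphisms of a compact metric space $(Y,\rho)$. Put $[L]:=\{1,\dots,L\}$. The system has \emph{zero entropy} if, for each $\eps>0$, one can cover $Y$ by $\exp(o_{L\to\infty}(L^d))$ balls of radius $\eps$ in the metric $\max_{x\in[L]^d}\rho(T^xy,T^xy')$. A function $f\colon\Z^d\to\C$ is \emph{deterministic} if $f(x)=F(T^xy_0)$ for such a system, a point $y_0\in Y$ and a continuous $F\colon Y\to\C$.

We pull $\lambda$ back to $\Z^d$ by a linear form $x\mapsto x\cdot q$. Call $q\in\Z^d$ \emph{$H$-proper} if $x\cdot q\neq0$ whenever $x\in\Z^d$ and $0<|x|_\infty\leq H$. Call $(H,\omega,X,q)$ \emph{admissible of rank $d$} if $H$ is an integer, $q\in\Z^d$ is $H$-proper, and
$$ 2\leq H\leq\log\omega,\qquad \omega\leq X,\qquad q_1=1,\qquad |q|_\infty\leq X/\omega. $$
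Let $\n$ be a random integer in $[X/\omega,X]$ with $\P(\n=n)$ proportional to $1/n$. Let
$$ \x:=(\n,\x_2,\dots,\x_d), $$
where $\x_2,\dots,\x_d$ are uniform on $[H]$, independently of each other and of $\n$. Each of the next four conjectures is asserted for all admissible parameters of a fixed rank $d\geq1$.

\begin{conjecture}[Chowla conjecture in rank $d$]\label{chow}
Let $k\geq1$, and let $v_1,\dots,v_k\in\Z^d$ be distinct. Then
$$ \E\,\lambda(\n+v_1\cdot q)\cdots\lambda(\n+v_k\cdot q)=o_{H\to\infty}(1). $$
\end{conjecture}

\begin{conjecture}[Chowla conjecture in rank $d$, general form]\label{ell}
Let $k\geq2$, let $a_1,\dots,a_k\in\N$, and let $v_1,\dots,v_k\in\Z^d$ satisfy $a_1v_i\neq a_iv_1$ for $i\geq2$. Then
$$ \E\,\lambda(a_1\n+v_1\cdot q)\prod_{i=2}^k g_i(a_i\n+v_i\cdot q)=o_{H\to\infty}(1), $$
uniformly in multiplicative functions $g_2,\dots,g_k$ with values in the closed unit disc $\D$.
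\end{conjecture}

\begin{conjecture}[Sarnak conjecture in rank $d$]\label{sar}
Let $f\colon\Z^d\to\C$ be deterministic. Then
$$ \E\,\lambda(\x\cdot q)f(\x)=o_{H\to\infty}(1). $$
\end{conjecture}

\begin{conjecture}[Local Sarnak conjecture in rank $d$]\label{loc}
Let $(Y,T)$ be a $\Z^d$-system of zero entropy, and let $F\colon Y\to\C$ be continuous. Then
$$ \E\sup_{y\in Y}\Big|\frac1{H^d}\sum_{x\in[H]^d}\lambda(\n+x\cdot q)F(T^xy)\Big|=o_{H\to\infty}(1). $$
\end{conjecture}

When $d=1$ we have $q=1$ and $\x=\n$. Conjectures \ref{chow} and \ref{sar} are then exactly Conjectures 1.4 and 1.5 of \cite{tao}, Conjecture \ref{ell} contains Conjecture 1.3 of \cite{tao}, and Conjecture \ref{loc} is a form of the strong MOMO property of \cite{aklr2}. When $d=2$, Conjecture \ref{sar} says that the array $\lambda(x_1+x_2q_2)$, formed by writing the Liouville sequence in long rows, does not correlate with any planar pattern of zero entropy.

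\begin{theorem}\label{main}
For each $d\geq1$, Conjectures \ref{chow}, \ref{ell}, \ref{sar} and \ref{loc} are equivalent. They all follow if Conjecture \ref{chow} holds for infinitely many even $k$. Conjecture \ref{unif} holds if and only if they hold for every $d$.
\end{theorem}

The substance lies in the passage from Sarnak to Chowla, which has an unconditional and quantitative form. An \emph{admissible sequence} is a sequence of admissible parameters of fixed rank, indexed by $j$, with $H\to\infty$ as $j\to\infty$. Given a set $\mathcal P$ of primes, call $u\colon\Z\to\D$ \emph{$\mathcal P$-multiplicative} if for each $p\in\mathcal P$ there is $z_p(u)$ of modulus one such that $u(pn)=z_p(u)u(n)$ whenever $p\nmid n$.

\begin{theorem}\label{dom}
Fix an admissible sequence of rank $d$, non-zero vectors $v_1,\dots,v_k\in\Z^d$ with $k\geq1$, and a set $\mathcal P$ of primes with $\sum_{p\in\mathcal P}1/p=\infty$. Let $u_0,\dots,u_k$ be $\mathcal P$-multiplicative functions, which may depend on $j$. Then
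$$ \limsup_{j\to\infty}\Big|\E\,u_0(\n)\prod_{i=1}^ku_i(\n+v_i\cdot q)\Big|\leq\sup_f\,\limsup_{j\to\infty}\big|\E\,u_0(\x\cdot q)f(\x)\big|, $$
where $f$ ranges over the deterministic functions from $\Z^d$ to $\D$.
\end{theorem}

Thus any non-trivial bound in the Sarnak conjecture gives the same bound for correlations of all orders. Taking every $u_i=1$ shows that the constant one is best possible.

One can go further, and choose the shifts afresh at each scale. The \emph{correlation measure} of Mauduit and S\'ark\"ozy \cite{ms}, studied for $\lambda$ in \cite{cfmrs}, is
$$ C_k(N):=\max\Big|\sum_{n\in I}\lambda(n+h_1)\cdots\lambda(n+h_k)\Big|, $$
the maximum being over all distinct integers $h_i$ and all discrete intervals $I$, possibly empty, with $I+h_i\subset[1,N]$ for each $i$.

\begin{conjecture}[Small correlation measure at almost all scales]\label{cm}
Let $k\geq1$. Then
$$ \sum_{X/\omega\leq N\leq X}\frac{C_k(N)}{N^2}=o_{\omega\to\infty}(\log\omega) $$
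for all $2\leq\omega\leq X$.
\end{conjecture}

This implies Conjecture \ref{unif} by partial summation. Its dynamical counterpart measures entropy through windows of arbitrary shape. Call a family of functions $f_N\colon\Z/N\Z\to\D$ \emph{weakly deterministic} if for each $\eps>0$ there is $M$ with the following property. For every large $N$ there are $S\subset\Z/N\Z$ with $1/\eps\leq|S|\leq M$ and $\A\subset\D^S$ with $|\A|\leq e^{\eps|S|}$ such that
$$ \frac1N\sum_{n\in\Z/N\Z}\ \min_{w\in\A}\Big(\frac1{|S|}\sum_{x\in S}|f_N(n+x)-w(x)|^2\Big)^{1/2}\leq\eps. $$
The initial segments of a $\D$-valued deterministic sequence form such a family, with $S$ an interval.

\begin{conjecture}[Sarnak conjecture for arbitrary windows]\label{wide}
Let $(f_N)$ be weakly deterministic. Then
$$ \sum_{X/\omega\leq N\leq X}\frac1{N^2}\Big|\sum_{n=1}^N\lambda(n)f_N(n)\Big|=o_{\omega\to\infty}(\log\omega) $$
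for all $2\leq\omega\leq X$.
\end{conjecture}

\begin{theorem}\label{main2}
Conjectures \ref{cm} and \ref{wide} are equivalent.
\end{theorem}

Our proof that Conjectures \ref{chow}--\ref{loc} are equivalent works along any one admissible sequence, and with $\lambda$ replaced by arbitrary completely multiplicative functions $\lambda_j\colon\N\to\{\pm1\}$. In that generality each rank is strictly stronger than the one before.

\begin{proposition}\label{strict}
For each $d\geq1$ there are $\omega_j\leq X_j$ with $\omega_j\to\infty$, and completely multiplicative $\lambda_j\colon\N\to\{\pm1\}$, with the following property. With $\lambda_j$ in place of $\lambda$, Conjectures \ref{chow}--\ref{loc} hold along every admissible sequence of rank $d$ having these $\omega_j,X_j$, and fail along one such sequence of rank $d+1$.
\end{proposition}

The proofs are arranged as follows.
\begin{itemize}
\item Section \ref{chow-sec} leads from Conjecture \ref{chow}, for infinitely many even $k$, to Conjecture \ref{loc} and then to Conjecture \ref{sar}.
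\item Section \ref{samp-sec} rewrites a correlation as the pairing of $u_0$ with a dual function, which is an average over the prime divisors of $n$. Dual functions can be approximately recovered from a sparse random sample of their inputs, and so have small entropy.
\item Section \ref{det-sec} combines dual functions into a single deterministic function, proving Theorem \ref{dom}.
\item Section \ref{back-sec} deduces Conjecture \ref{ell}, and hence Conjecture \ref{chow}, from Conjecture \ref{sar}, and completes the proof of Theorem \ref{main}.
\item Sections \ref{cm-sec} and \ref{rank-sec} prove Theorem \ref{main2} and Proposition \ref{strict}.
\end{itemize}

\begin{remark}
The dilation by primes in Section \ref{samp-sec} is that of \cite{tao2}. The sampling lemma adapts the argument of Katz and Trevisan \cite{kt} for locally decodable codes. Tao suggested in \cite[Remark 5.1]{tao} that sampling the dual functions of the Gowers norms could replace the inverse theorem in one step of his proof. Here we sample directly along prime divisors, and this is what removes the entropy decrement argument. The Gowers uniformity of the primes is not needed either. Section \ref{det-sec} is a finitary relative of the passage from measure-theoretic to topological zero entropy in \cite{aklr}, \cite{kklr}.
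\end{remark}

\begin{remark}
We prove none of the conjectures themselves, and we do not remove the averaging over scales. Moreover, the part of \cite[Theorem 1.8]{tao} concerning Gowers norms and nilsequences has no counterpart here for $d\geq2$. The examples in Section \ref{rank-sec} suggest that local box norms in $\Z^d$ should replace the Gowers norms, but we have not been able to deduce Conjecture \ref{chow} from the smallness of these norms.
\end{remark}

\subsection{Notation}

In each conjecture, the objects named before the word ``Then'' are fixed, and $o_{H\to\infty}(1)$ denotes a quantity bounded by a function of $H$ and the fixed objects that tends to zero as $H\to\infty$; likewise for $\omega$. A bound $o_{H\to\infty}(1)$ is equivalent to convergence to zero along every admissible sequence. When working along a sequence we usually suppress $j$, and write $o(1)$ for a quantity that tends to zero as $j\to\infty$ with all auxiliary parameters held fixed. Constants in $O(\cdot)$ may depend on the fixed objects.

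Multiplicative functions are extended to even functions on $\Z$ with value $1$ at $0$. For functions on a finite set $S$ we put $\langle u,w\rangle:=|S|^{-1}\sum_{x\in S}u(x)\overline{w(x)}$. Balls are closed and refer to the associated norm unless we say otherwise. When covering a subset of $\D^S$ by balls we take the centres in $\D^S$, as we may by projecting each coordinate onto $\D$.

We use the following form of the affine invariance of $\n$ (compare \cite[Lemma 2.5]{tao2}).

\begin{lemma}\label{inv}
Let $4\leq\omega\leq X$, $F\colon\Z\to\D$, $t\in\Z$ and $r\in\N$. Then
\begin{align}
\E F(\n+t)&=\E F(\n)+O\Big(\frac{\log(2+|t|\omega/X)}{\log\omega}\Big),\label{trans}\\
\E\,r1_{r|\n}F(\n)&=\E F(r\n)+O\Big(\frac{\log 2r}{\log\omega}\Big).\label{dil}
\end{align}
\end{lemma}

\begin{proof}
The weight $w(n):=1_{X/\omega\leq n\leq X}/n$ has total mass comparable to $\log\omega$. For $t>0$, the difference $w(n)-w(n-t)$ has sum zero and is positive only for $X/\omega\leq n<X/\omega+t$. Its $\ell^1$ norm is therefore $O(\log(2+t\omega/X))$, which gives \eqref{trans} for both signs of $t$. For \eqref{dil}, substitute $n=rm$. The range of $m$ differs from $[X/\omega,X]$ by a set of harmonic mass $O(\log2r)$.
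\end{proof}

In particular, $\P(r\mid\n+t)=1/r+o(1)$ for fixed $r$, uniformly in $t$. Along an admissible sequence, the law of $\x\cdot q$ is within $o(1)$ of that of $\n$ in total variation, and the law of $\x$ changes by $o(1)$ under any fixed translation.

\section{From Chowla to Sarnak}\label{chow-sec}

The usual proof of this implication uses correlations of many orders. To make do with one order we use Krawtchouk polynomials, in the manner of Delsarte \cite{delsarte}.

\begin{lemma}\label{kraw}
Let $0<\delta<1$, let $k\geq2$ be even, and let $S$ be a finite set with $|S|\geq400k/\delta^4$. Let $\A\subset\D^S$ have $1\leq|\A|\leq\delta^22^{k/2-1}$. If $\s$ is a random element of $\{\pm1\}^S$ with
$$ k!\sum_{B\subset S,\ |B|=k}\Big(\E\prod_{x\in B}\s(x)\Big)^2<1, $$
then $\E\max_{w\in\A}|\langle\s,w\rangle|\leq2\delta$.
\end{lemma}

\begin{proof}
Suppose not. Then there is $w\in\A$ for which the event $|\langle\s,w\rangle|\geq\delta$ has probability at least $\delta/|\A|$. Let $\s'$ be an independent copy of $\s$, and condition both on this event. Choose a phase $\theta(\s)$ with $\langle\theta(\s)\s,w\rangle\geq\delta$. The conditional expectations then satisfy
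$$ \delta^2\leq\|\E\,\theta(\s)\s\|^2\leq\E|\langle\s,\s'\rangle|. $$
So $|\langle\s,\s'\rangle|\geq\delta^2/2$ with conditional probability at least $\delta^2/2$. Put $V:=|S|$, $R:=2\sqrt{kV}$ and $\mathbf t:=V\langle\s,\s'\rangle$. Since $\delta^2V/2\geq5R$, removing the conditioning gives
\begin{equation}\label{tail}
\P(|\mathbf t|\geq5R)\geq\frac{\delta^4}{2|\A|^2}\geq2^{1-k}.
\end{equation}

The elementary symmetric polynomials $e_i$ of $V$ signs with sum $t$ obey $te_i=(i+1)e_{i+1}+(V-i+1)e_{i-1}$. Hence $i!\,e_i=Q_i(t)$, where
$$ Q_0=1,\qquad Q_1=t,\qquad Q_{i+1}=tQ_i-i(V-i+1)Q_{i-1}. $$
Thus $Q_k$ is the characteristic polynomial of a real symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{i(V-i+1)}\leq\sqrt{kV}$. Its roots lie in $[-R,R]$. As $k$ is even, $Q_k(t)\geq-(2R)^k$ for all real $t$, and $Q_k(t)\geq(4R)^k$ for $|t|\geq5R$. Applying this to the signs $\s(x)\s'(x)$ and using \eqref{tail}, we get
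$$ k!\sum_{|B|=k}\Big(\E\prod_{x\in B}\s(x)\Big)^2=\E Q_k(\mathbf t)\geq2^{1-k}(4R)^k-(2R)^k\geq1, $$
a contradiction.
\end{proof}

Now assume Conjecture \ref{chow} for infinitely many even $k$, along some admissible sequence. Let $(Y,T)$ and $F$ be as in Conjecture \ref{loc}, normalised so that $|F|\leq1$, and put
$$ M_L(n):=\sup_{y\in Y}\Big|\frac1{L^d}\sum_{x\in[L]^d}\lambda(n+x\cdot q)F(T^xy)\Big|. $$
Fix $0<\delta<1$. Take a large $k$ from our infinite set, and let $L$ be least with $L^d\geq400k/\delta^4$, so that $L^d=O(k/\delta^4)$. By zero entropy and the uniform continuity of $F$, the vectors $(\overline{F(T^xy)})_{x\in[L]^d}$, $y\in Y$, are covered by $\exp(o_{k\to\infty}(k))$ balls of radius $\delta$. Fix $k$ so large that this number is at most $\delta^22^{k/2-1}$. For large $j$, Lemma \ref{kraw} applies to $\s(x):=\lambda(\n+x\cdot q)$ and gives $\E M_L(\n)\leq3\delta$.

Averaging over translates of $[L]^d$, we have
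$$ M_H(n)\leq\frac1{H^d}\sum_{x\in[H]^d}M_L(n+x\cdot q)+O(L/H). $$
Here $|x\cdot q|\leq d(X/\omega)\log\omega$, so \eqref{trans} gives $\E M_H(\n)\leq3\delta+o(1)$. This proves Conjecture \ref{loc}.

Finally, let $f(x)=F(T^xy_0)$. Replace $\n$ by $\n+x_1$ using \eqref{trans}, and average over $x_1\in[H]$. This gives
$$ |\E\,\lambda(\x\cdot q)f(\x)|\leq\E M_H(\n)+o(1), $$
so Conjecture \ref{loc} implies Conjecture \ref{sar}.

\section{The sampling argument}\label{samp-sec}

The next lemma involves no arithmetic and no geometry, which is why the rank will play no role.

\begin{lemma}[Sampling]\label{samp}
For each $k\geq1$ and $\eps>0$ there is $K_0$ with the following property. Let $S,V,P$ be non-empty finite sets. Let $\phi_1,\dots,\phi_k\colon S\times P\to V$ be such that every map $p\mapsto\phi_i(x,p)$ is injective. Let $c\colon S\times P\to\C$ satisfy $\sum_{p\in P}|c(x,p)|^2\leq1/K_0$ for every $x$. Then the functions
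\begin{equation}\label{dualform}
x\mapsto\sum_{p\in P}c(x,p)\prod_{i=1}^ku_i(\phi_i(x,p)),\qquad u_1,\dots,u_k\colon V\to\D,
\end{equation}
can be covered by at most $e^{\eps|V|}$ balls of radius $\eps$ in $\C^S$.
\end{lemma}

\begin{proof}
Choose $0<\theta<1$ with $k(2\theta\log(1/\theta)+4\theta)\leq\eps$, and put $N:=k|V|$. Call a tuple of functions $U_1,\dots,U_k\colon V\to\C$ \emph{sparse} if at most $2\theta N$ of its $N$ values are non-zero, and each of those is $2/\theta$ times a fourth root of unity. The number of sparse tuples is
$$ \sum_{m\leq2\theta N}\binom Nm4^m\leq\theta^{-2\theta N}(1+4\theta)^N\leq e^{\eps|V|}. $$
As centres we take the functions \eqref{dualform} formed from sparse tuples.

Given $u_1,\dots,u_k$, choose jointly independent random values $\mathbf U_i(y)$ as follows. If $u_i(y)=a+b\sqrt{-1}$, let $\mathbf U_i(y)$ equal $(2/\theta)\operatorname{sgn}a$ with probability $\theta|a|/2$, equal $(2\sqrt{-1}/\theta)\operatorname{sgn}b$ with probability $\theta|b|/2$, and vanish otherwise. Then $\E\mathbf U_i(y)=u_i(y)$, and by Markov's inequality the tuple is sparse with probability at least $1/2$.

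Let $D$ and $\mathbf D$ be the functions \eqref{dualform} formed from the $u_i$ and the $\mathbf U_i$. For fixed $x$, the products $\prod_i\mathbf U_i(\phi_i(x,p))$, $p\in P$, are independent by the injectivity hypothesis. They have means $\prod_iu_i(\phi_i(x,p))$ and are bounded by $(2/\theta)^k$. Hence
$$ \E\|\mathbf D-D\|^2\leq(2/\theta)^{2k}/K_0=\eps^2/4 $$
if $K_0:=4(2/\theta)^{2k}/\eps^2$. So $\|\mathbf D-D\|\leq\eps$ with probability at least $3/4$, and some sparse tuple has this property.
\end{proof}

The \emph{$L$-patterns} of a function $f$ on $\Z^d$ are the vectors $(f(b+x))_{x\in[L]^d}$ with $b\in\Z^d$. A family of functions from $\Z^d$ to $\D$ is \emph{$\eps$-simple} if, for all large $L$, the set of all $L$-patterns of its members is covered by at most $\exp(\eps L^d)$ balls of radius $\eps$.

For the rest of this section and the next, we are in the setting of Theorem \ref{dom}. Passing to a subsequence, we may assume that
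$$ \E\,u_0(\n)\prod_{i=1}^ku_i(\n+v_i\cdot q)\to\alpha, $$
where $|\alpha|$ is the limit superior to be bounded. By diagonalisation we may also assume that $\prod_{i=0}^kz_p(u_i)$ converges, for each $p\in\mathcal P$, to some $z_p$ of modulus one.

\begin{proposition}[Dual functions]\label{dual}
For each $\eps>0$ there are functions $D=D_j\colon\Z\to\D$ such that
$$ \limsup_{j\to\infty}|\E\,u_0(\n)D(\n)-\alpha|\leq\eps, $$
and such that the family of functions $x\mapsto D(x\cdot q)$, indexed by $j$, is $\eps$-simple.
\end{proposition}

\begin{proof}
Take a finite set $P\subset\mathcal P$ for which $K:=\sum_{p\in P}1/p$ is large in terms of $k$ and $\eps$. Let $\nu(n)$ count the $p\in P$ dividing $n$, and define
$$ \Sigma(n):=\sum_{p\in P,\ p|n}\overline{z_p}\prod_{i=1}^ku_i(n+pv_i\cdot q),\qquad D(n):=\frac{\Sigma(n)}{\max(\nu(n),K)}. $$
Clearly $|D|\leq1$.

For $p\in P$, the probability that $p$ divides $\n$ or one of the $\n+v_i\cdot q$ is at most $(k+1)/p+o(1)$. By \eqref{dil} and $\mathcal P$-multiplicativity,
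\begin{align*}
\E\,p1_{p|\n}u_0(\n)\prod_{i=1}^ku_i(\n+pv_i\cdot q)&=\E\,u_0(p\n)\prod_{i=1}^ku_i(p(\n+v_i\cdot q))+o(1)\\
&=z_p\alpha+O(1/p)+o(1).
\end{align*}
Multiplying by $\overline{z_p}/p$ and summing gives $\E\,u_0(\n)\Sigma(\n)=K\alpha+O(1)+o(1)$. Also
\begin{equation}\label{tk}
|D-\Sigma/K|\leq|\nu-K|/K,
\end{equation}
and expanding the square shows that $\E(\nu(\n)-K)^2\leq K+o(1)$. Thus $\E\,u_0(\n)D(\n)=\alpha+O(K^{-1/2})+o(1)$, which is the first claim.

The pattern $(D((b+x)\cdot q))_{x\in[L]^d}$ has the form \eqref{dualform}, with inputs $y\mapsto u_i((b+y)\cdot q)$, with $\phi_i(x,p):=x+pv_i$, and with
$$ c(x,p):=\frac{\overline{z_p}\,1_{p|(b+x)\cdot q}}{\max(\nu((b+x)\cdot q),K)}. $$
The maps $\phi_i$ are injective in $p$ because $v_i\neq0$. For large $L$ their images lie in a set $V$ of size at most $2L^d$. We have $\sum_p|c(x,p)|^2=\nu/\max(\nu,K)^2\leq1/K$. Finally, $c$ depends only on the residues of $b\cdot q$ and $q$ modulo $Q:=\prod_{p\in P}p$. Lemma \ref{samp}, with $\eps/3$ in place of $\eps$, therefore covers the patterns for all $b$ and $j$ by at most $Q^{d+1}\exp(2\eps L^d/3)$ balls of radius $\eps$. This is at most $\exp(\eps L^d)$ for large $L$.
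\end{proof}

\section{Constructing a deterministic function}\label{det-sec}

Proposition \ref{dual} gives different functions for different $\eps$ and $j$. By the following standard criterion, our task is to replace them with a single function.

\begin{lemma}\label{crit}
If $f\colon\Z^d\to\D$ is $\eps$-simple for every $\eps>0$, then $f$ is deterministic.
\end{lemma}

\begin{proof}
Fix $\delta>0$. A pattern within $\eps$ of a given centre differs from it by more than $\delta$ in at most $(\eps/\delta)^2L^d$ places. These places, and the values there to accuracy $\delta$, can be specified in at most $\exp(c_\delta(\eps)L^d)$ ways, where $c_\delta(\eps)\to0$ as $\eps\to0$. Hence the $L$-patterns of $f$ are covered by $\exp(o_{L\to\infty}(L^d))$ balls of radius $\delta$ in the supremum norm.

Let $Y$ be the orbit closure of $f$ under the shift on $\D^{\Z^d}$, with metric $\sup_x2^{-|x|_\infty}|y(x)-y'(x)|$. The same balls cover the patterns of every point of $Y$. Enlarging $[L]^d$ by $O(\log(2/\delta))$ on each side, we conclude that $Y$ has zero entropy. Evaluation at the origin along the orbit of $f$ recovers $f$.
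\end{proof}

We first make the dual functions close to one another.

\begin{lemma}\label{mazur}
For each $j$, let $D_1,D_2,\dots$ be vectors of norm at most one in a Hilbert space, where both the vectors and the space depend on $j$. After passing to a subsequence of $j$, one can find for each $i\geq1$ a finite convex combination $G_i$ of the $D_l$ with $l>3i$, with coefficients independent of $j$, such that
$$ \lim_{j\to\infty}\|G_m-G_i\|\leq4^{-i}\qquad(m\geq i). $$
\end{lemma}

\begin{proof}
Pass to a subsequence along which all the inner products $\langle D_l,D_m\rangle$ converge. The limits form the Gram matrix of a bounded sequence $(e_l)$ in some Hilbert space. Let $\xi$ be the weak limit of a subsequence of $(e_l)$. By Mazur's lemma, some finite convex combination of the $e_l$ with $l>3i$ lies within $4^{-i}/2$ of $\xi$. Use its coefficients to define $G_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
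Let $D_l$ be given by Proposition \ref{dual} with $\eps=2^{-l}$. Apply Lemma \ref{mazur} with the norm $(\E|D(\n)|^2)^{1/2}$, and write $\tilde G_i(x):=G_i(x\cdot q)$. Then
\begin{equation}\label{gcor}
\limsup_{j\to\infty}|\E\,u_0(\x\cdot q)\tilde G_i(\x)-\alpha|\leq8^{-i}.
\end{equation}
Forming the same convex combinations of the centres of the covering balls, and using $\sum_{l>3i}2^{-l}=8^{-i}$, we see that the family $\tilde G_i$, indexed by $j$, is $8^{-i}$-simple.

Choose $L_1<L_2<\cdots$, each dividing the next, and sets $\A_i\subset\D^{[L_i]^d}$ of size at most $\exp(8^{-i}L_i^d)$, such that every $L_i$-pattern of $\tilde G_i$ lies within $8^{-i}$ of $\A_i$. These choices do not depend on $j$. Let $\mathcal K_i$ be the convex hull of $\A_i$. It is still small, by Maurey's argument \cite{pisier}: a point of $\mathcal K_i$ is the mean of a random element of $\A_i$, and the average of $4^i$ independent copies approximates it with mean square error at most $4^{-i}$. So $\mathcal K_i$ has a $2^{-i}$-net of size at most
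\begin{equation}\label{net}
|\A_i|^{4^i}\leq\exp(2^{-i}L_i^d).
\end{equation}

Call the sets $L_ib+[L_i]^d$, $b\in\Z^d$, the \emph{cubes of level $i$}. Let $\Pi_i$ act on functions $\Z^d\to\D$ by replacing the pattern on each cube of level $i$ with the nearest point of $\mathcal K_i$. Projection onto a closed convex set does not increase distances, so $\Pi_i$ is $1$-Lipschitz on every cube of level at least $i$. Fix $i_0\geq1$, and for $m\geq i_0$ put
$$ f_{m,j}:=\Pi_{i_0}\Pi_{i_0+1}\cdots\Pi_m\tilde G_m. $$

We claim that $f_{m,j}$ is close to $\tilde G_m$. Let $\x'$ be a uniformly random point of the cube of level $m$ containing $\x$, and put $\|g\|_*:=(\E|g(\x')|^2)^{1/2}$. For fixed $m$, the laws of $\x'$ and $\x$ differ by $o(1)$, because the latter is almost invariant under each of the finitely many translations of size at most $L_m$. The operators $\Pi_i$ with $i\leq m$ are $1$-Lipschitz for $\|\cdot\|_*$, so telescoping gives
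\begin{align*}
\|f_{m,j}-\tilde G_m\|_*&\leq\sum_{i=i_0}^m\|\Pi_i\tilde G_m-\tilde G_m\|_*\\
&\leq\sum_{i=i_0}^m\big(\|\tilde G_m-\tilde G_i\|_*+8^{-i}\big)\leq3\cdot4^{-i_0}+o(1).
\end{align*}
With \eqref{gcor}, this yields
\begin{equation}\label{fcor}
|\E\,u_0(\x\cdot q)f_{m,j}(\x)-\alpha|\leq4\cdot4^{-i_0}+o(1).
\end{equation}

Next we glue these functions along slabs. Put $A_{i_0}:=0$. Given $A_m$, choose $j_m$, larger than the earlier indices, so that for $j=j_m$ the left side of \eqref{fcor} is at most $5\cdot4^{-i_0}$ and $\P(\n\leq A_m)\leq4^{-i_0}$. Then choose a multiple $A_{m+1}$ of $L_{m+1}$ exceeding $A_m$ and $X_{j_m}$. Define
$$ f(x):=f_{m,j_m}(x)\quad\text{if }A_m<x_1\leq A_{m+1},\qquad f(x):=0\quad\text{if }x_1\leq0. $$
For every $j=j_m$ we then have
\begin{equation}\label{final}
|\E\,u_0(\x\cdot q)f(\x)|\geq|\alpha|-7\cdot4^{-i_0}.
\end{equation}

It remains to show that $f$ is deterministic. Fix $i\geq i_0$. A cube of level $i$ in the region $x_1>A_i$ lies in a single slab, of index $m\geq i$. The pattern of $f$ on it belongs to the image of $\mathcal K_i$ under the $1$-Lipschitz map $\Pi_{i_0}\cdots\Pi_{i-1}$. This image has a $2^{-i}$-net whose size is bounded by \eqref{net}; adjoin the zero pattern to the net.

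Consider any cube of large side $L$. All but $O_i(L^{d-1})$ of its points lie in cubes of level $i$ that it contains and that avoid the region $0<x_1\leq A_i$. Approximate $f$ on each of these by a member of the net, and by zero elsewhere. Allowing for the $L_i^d$ positions of the grid, we cover the $L$-patterns of $f$ by at most
$$ L_i^d\big(1+\exp(2^{-i}L_i^d)\big)^{(L/L_i)^d}\leq L_i^d\exp\big((2^{-i}+L_i^{-d})L^d\big) $$
balls of radius $2^{-i}+O_i(L^{-1/2})$. As $i$ is arbitrary, Lemma \ref{crit} shows that $f$ is deterministic. Letting $i_0\to\infty$ in \eqref{final} completes the proof.
\end{proof}

\section{From Sarnak to Chowla}\label{back-sec}

Assume Conjecture \ref{sar} along an admissible sequence. We prove Conjecture \ref{ell} along that sequence, allowing the $g_i$ to depend on $j$. A multiplicative function with values in $\D$ is the mean of a random multiplicative function of modulus one, obtained by choosing its values at prime powers independently with the right means. Doing this independently for each $i$, we may assume that $|g_i|=1$.

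Put $A:=a_1\cdots a_k$ and $w_i:=(A/a_i)v_i$, so that $w_i\neq w_1$ for $i\geq2$. Let $u_i(t):=g_i(a_it/A)$ if $a_it/A$ is an integer, and $u_i(t):=0$ otherwise. We substitute $An+w_1\cdot q$ as the new variable, using Lemma \ref{inv}. Up to a sign and an error $o(1)$, the correlation in Conjecture \ref{ell} becomes
$$ A\,\E\,1_{\n\equiv w_1\cdot q\ (\mathrm{mod}\ A)}\,\lambda(\n)\prod_{i=2}^ku_i(\n+(w_i-w_1)\cdot q). $$
The congruence says that the argument $t$ of $u_2$ is congruent to $b:=w_2\cdot q$ modulo $A$. If $e:=\gcd(b,A)$, its indicator is the average of $1_{e|t}\overline{\chi(b/e)}\chi(t/e)$ over the Dirichlet characters $\chi$ modulo $A/e$. Each of these functions of $t$ is $\mathcal P$-multiplicative, where $\mathcal P$ is the set of primes not dividing $A$, and so are $\lambda$ and the $u_i$. For each $j$, absorb into $u_2$ the one that contributes most. Theorem \ref{dom} and Conjecture \ref{sar} now show that the correlation is $o(1)$.

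Conjecture \ref{ell} contains Conjecture \ref{chow}; for $k=1$, insert the factor $g_2=1$. Together with Section \ref{chow-sec}, this proves the first two assertions of Theorem \ref{main}.

For the last assertion, note that dividing $\omega$ by a constant changes the sums in question by $O(1)$. In Conjecture \ref{chow}, the shifts $v_i\cdot q$ are $O(X/\omega)$, and are distinct once $H$ is large. By \eqref{trans} we may translate them to be non-negative. So Conjecture \ref{unif} implies Conjecture \ref{chow} in every rank.

Conversely, suppose that Conjecture \ref{unif} fails, so that the normalised correlation stays away from zero along a sequence with $\omega\to\infty$. Let $\pi_j\colon\Z^{k+1}\to\Z$ be the homomorphism taking the standard basis $e_0,\dots,e_k$ to $1,h_1,\dots,h_k$. Pass to a subsequence such that each vector lies in $\ker\pi_j$ either for all large $j$ or for only finitely many $j$. The vectors of the first kind form a subgroup $R$. The quotient $\Z^{k+1}/R$ is torsion-free, hence free of some rank $d$.

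Since $\pi_j(e_0)=1$, the class of $e_0$ is primitive, and so extends to a basis. Lift this basis to $\Z^{k+1}$, and let $q\in\Z^d$ be its image under $\pi_j$. For large $j$ we have $q_1=1$, $|q|_\infty=O(X/\omega)$, and $h_i=v_i\cdot q$ for fixed distinct $v_i\in\Z^d$. For each fixed $H$, the vector $q$ is eventually $H$-proper. Dividing $\omega$ by a constant and letting $H$ grow slowly, we obtain an admissible sequence along which Conjecture \ref{chow} fails. This proves Theorem \ref{main}.

\section{The correlation measure}\label{cm-sec}

We now prove Theorem \ref{main2}. Identify $\Z/N\Z$ with $[N]$, and let $\lambda_N$ be the resulting function on $\Z/N\Z$. In this section $\n$ serves as a random value of $N$.

\subsection{From Conjecture \ref{cm} to Conjecture \ref{wide}}

Let $(f_N)$ be weakly deterministic, let $0<\delta<1$, and take $\eps\leq\delta$ small in terms of $\delta$. With $M,S,\A$ as in the definition, averaging over translates by $S$ gives
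$$ |\langle\lambda_N,f_N\rangle|\leq\eps+\frac1N\sum_{n\in\Z/N\Z}\max_{w\in\A}\big|\big\langle(\lambda_N(n+x))_{x\in S},w\big\rangle\big|. $$
Put $k:=2\lfloor\delta^4|S|/800\rfloor$. Since $|S|\geq1/\eps$, the conditions on $k$, $|S|$ and $|\A|$ in Lemma \ref{kraw} hold. A cyclic correlation sum of order $k$ splits, at the $k$ places where an argument wraps around, into $k$ sums of size at most $C_k(N)$. So the lemma applies as soon as $\max_{k\leq M}C_k(N)/N$ is small enough in terms of $M$, and gives $|\langle\lambda_N,f_N\rangle|\leq3\delta$. Under Conjecture \ref{cm}, this holds for $N=\n$ with probability $1-o_{\omega\to\infty}(1)$, as required.

\subsection{From Conjecture \ref{wide} to Conjecture \ref{cm}}

The case $k=1$ follows from the prime number theorem, so let $k\geq2$. Put $\gamma(y):=C_k(\lfloor y\rfloor)/y$, and suppose that $\E\gamma(\n)\geq\delta>0$ along a sequence with $\omega\to\infty$. Since $0\leq C_k(N+1)-C_k(N)\leq1$, comparison with the integral of $\gamma(y)\,dy/y$ shows that, for fixed $p$,
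\begin{equation}\label{scale}
\E\gamma(\n/2p)\geq\delta-o(1).
\end{equation}

For each $r$ with $2^r\geq k$, fix an extremal configuration
$$ C_k(2^r)=\sigma_r\sum_{n\in I_r}\lambda(n)\prod_{i=2}^k\lambda(n+t_{r,i}), $$
where $\sigma_r=\pm1$, $0<t_{r,i}<2^r$, and the intervals $I_r$ and $I_r+t_{r,i}$ lie in $[2^r]$. Let $z$ be large, let $P$ be the set of primes in $(z,\exp(z^{1/3})]$, and define $K,\nu,Q$ as in Section \ref{samp-sec}. By Mertens' theorem, $K\to\infty$ as $z\to\infty$.

Let $N$ be large in terms of $z$, and put $r(p):=\lfloor\log_2(N/p)\rfloor$ for $p\in P$. Discard every $p$ for which $pt_{r(p),i}=p't_{r(p'),i}$ for some $i$ and some $p'\neq p$ in $P$. Such a pair $p,p'$ is determined by $r(p)$, $r(p')$ and $i$, and $r(p)$ takes $O(z^{1/3})$ values. So only $O(z^{2/3})$ primes are discarded, and their reciprocals sum to $O(1)$. Let $P_N$ be the set of primes that remain. For $n\in[N]$ define
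$$ D_N(n):=\frac{(-1)^k}{\max(\nu(n),K)}\sum_{p\in P_N}\sigma_{r(p)}1_{n/p\in I_{r(p)}}\prod_{i=2}^k\lambda_N(n+pt_{r(p),i}). $$
For small $N$ put $D_N:=0$. We have $|D_N|\leq1$, and no argument wraps around in a non-zero term.

The analogue of \eqref{tk} holds, and $(\nu-K)^2$ has mean $O(K)$ on $[N]$. Since $2^{r(p)}\geq N/2p$, we obtain
\begin{align*}
\langle\lambda_N,D_N\rangle&=\frac1K\sum_{p\in P_N}\frac{C_k(2^{r(p)})}N+O(K^{-1/2})\\
&\geq\frac1K\sum_{p\in P}\frac{\gamma(N/2p)}{2p}-O(K^{-1/2}).
\end{align*}
If $z$ is large enough, \eqref{scale} shows that for all large $j$,
\begin{equation}\label{dcor}
\E\langle\lambda_\n,D_\n\rangle\geq\delta/3.
\end{equation}

Let $T_N\subset\Z/N\Z$ consist of the shifts $pt_{r(p),i}$, of which there are at most $k|P|$. Suppose that $|S+T_N|\leq2|S|$. Each pattern $(D_N(n+x))_{x\in S}$ has the form \eqref{dualform}, with $k-1$ inputs and $V=S+T_N$. Injectivity holds by the choice of $P_N$, because the shifts lie strictly between $0$ and $N$, and $\sum_p|c(x,p)|^2\leq1/K$ as before. The coefficients in the definition of $D_N$ are $Q$-periodic on each of at most $2|P|+1$ arcs. So at most $(2|P|+1)Q|S|$ arrays $c$ occur as $n$ varies. By Lemma \ref{samp}, for any $\eps>0$ the patterns are covered by at most $e^{\eps|S|}$ balls of radius $\eps$, provided that $z$ is large in terms of $\eps$, and $|S|$ is large in terms of $z$ and $\eps$.

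Suitable windows of bounded size always exist. Let $T\subset\Z/N\Z$ have at most $\tau$ elements, and let $M_0\leq N$. The $R$-fold sumset $S_R$ of $T\cup\{0,1\}$ satisfies
$$ \min(N,R+1)\leq|S_R|\leq(R+1)^{\tau+1},\qquad S_R+T\subset S_{R+1}. $$
These sizes cannot keep doubling. So some $S=S_R$ with $R\geq M_0$ has $|S+T|\leq2|S|$ and $M_0\leq|S|=O_{\tau,M_0}(1)$.

Carry out the construction with $\eps=2^{-l}$ for each $l$. Apply Lemma \ref{mazur}, with the norm $(\E\|D_\n\|^2)^{1/2}$, to get convex combinations $G_{i,N}$. They satisfy \eqref{dcor} for large $j$. Take $T$ to be the union of the finitely many sets $T_N$ involved in $G_{i,N}$. For each $i$ and all large $N$, we obtain a window $S$ with $8^i\leq|S|=O_i(1)$ on which the patterns of $G_{i,N}$ are covered by at most $\exp(8^{-i}|S|)$ balls of radius $8^{-i}$.

Fix $i_0$ with $\sum_{i\geq i_0}4^{-i}<\delta/6$. Call $N$ \emph{$m$-good} if $\|G_{i+1,N}-G_{i,N}\|\leq2^{-i}$ for all $i_0\leq i<m$. By Markov's inequality, the $i$th condition fails for $N=\n$ with probability at most $4^{-i}+o(1)$. We can therefore choose increasing indices $j_m$, for $m\geq i_0$, with the following properties when $m>i_0$ and $j=j_m$. The bound \eqref{dcor} holds for $G_m$, and with probability at least $1-\delta/6$ the integer $\n$ is $m$-good and exceeds $X_{j_{m-1}}$.

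Put $f_N:=G_{m,N}$ if $X_{j_{m-1}}<N\leq X_{j_m}$ and $N$ is $m$-good, and $f_N:=0$ otherwise. For each $i\geq i_0$ and all large $N$, either $f_N=0$ or $\|f_N-G_{i,N}\|\leq2^{1-i}$. Hence $(f_N)$ is weakly deterministic. But $\E|\langle\lambda_\n,f_\n\rangle|\geq\delta/6$ for every $j=j_m$ with $m>i_0$, so Conjecture \ref{wide} fails. This proves Theorem \ref{main2}.

\section{The rank cannot be lowered}\label{rank-sec}

We prove Proposition \ref{strict} using products of $d$ Legendre symbols and the $q$-analogue of van der Corput's method (see \cite{gr}). We also need Weil's bound \cite[Chapter 11]{ik}: if $\chi$ is the Legendre symbol modulo an odd prime $r$, and some residue class occurs an odd number of times among $t_1,\dots,t_m$, then $|\sum_{n\bmod r}\prod_l\chi(n+t_l)|\leq m\sqrt r$.

For $j\geq2$ put $\omega:=e^j$ and $X:=\omega Z$, where $Z$ is large in terms of $j$. Choose primes $r_1,\dots,r_d\in[Z/2,Z]$ such that $(1,r_1,\dots,r_d)$ is $j$-proper. This is possible because each prime in turn has to avoid at most $(2j+1)^{d+1}$ values. Let $\chi_i$ be the Legendre symbol modulo $r_i$. Let $\lambda_j$ be the completely multiplicative function equal to $1$ at each $r_i$ and to $\chi_1\cdots\chi_d$ at all other primes.

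Averaging \eqref{trans} over $t\in[r_i]$ shows that $\n$ is uniformly distributed modulo $r_i$, up to $o(1)$ in total variation. So we may replace $\lambda_j$ by $\chi_1\cdots\chi_d$ in any correlation. In particular,
$$ \E\prod_{\eta\in\{0,1\}^d}\lambda_j(\n+\eta_1r_1+\dots+\eta_dr_d)=1-o(1), $$
since the factors coming from each $\chi_i$ are equal in pairs. Thus Conjecture \ref{chow} fails in rank $d+1$, with $H=j$ and $q=(1,r_1,\dots,r_d)$.

Now take an admissible sequence of rank $d$ with these $\omega,X$, and distinct $v_1,\dots,v_k\in\Z^d$. Put $h_l:=v_l\cdot q$. We claim that for large $j$ the $h_l$ are distinct modulo some $r_i$. Otherwise, for each $i$ there is a difference $w_i=v_l-v_{l'}\neq0$ with $w_i\cdot q=c_ir_i$ for an integer $c_i$. Here $c_i=O(1)$ because $|q|_\infty\leq Z$, and $c_i\neq0$ by properness. The $d+1$ vectors $(1,0,\dots,0),w_1,\dots,w_d$ in $\Z^d$ satisfy a non-trivial relation with bounded integer coefficients $b_0,\dots,b_d$. Then $b_0+\sum_ib_ic_ir_i=0$, contrary to the choice of the $r_i$.

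It suffices to prove that $\E\prod_l\lambda_j(\n+h_l)\to0$ along a subsequence of any given subsequence. After relabelling, we may therefore assume that the $h_l$ are distinct modulo $r_1$. If $\Phi,\Psi\colon\Z\to[-1,1]$ and $\Phi$ has period $r_i$, then \eqref{trans} and the Cauchy--Schwarz inequality give, for fixed $A\geq2$,
$$ |\E\,\Phi(\n)\Psi(\n)|^2\leq\frac1A+\max_{0<a<A}|\E\,\Psi(\n)\Psi(\n+ar_i)|+o(1). $$
We use this to remove $\chi_2,\dots,\chi_d$ in turn. It remains to show, for fixed $a_2,\dots,a_d\in\N$, that
\begin{equation}\label{weil}
\E\prod_{l=1}^k\ \prod_{\eta_2,\dots,\eta_d\in\{0,1\}}\chi_1\Big(\n+h_l+\sum_{i=2}^d\eta_ia_ir_i\Big)=o(1).
\end{equation}

As in Section \ref{back-sec}, pass to a subsequence along which each integer relation among $h_1,\dots,h_k,r_2,\dots,r_d$ modulo $r_1$ either holds eventually or fails eventually. Let $\Gamma$ be the abelian group with these generators and the eventual relations. It is torsion-free, since $r_1$ is a prime tending to infinity. Hence the group ring $\mathbb F_2[\Gamma]$ is a ring of Laurent polynomials, and has no zero divisors. Each factor of
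$$ \Big(\sum_{l=1}^k[h_l]\Big)\prod_{i=2}^d\big(1+[a_ir_i]\big) $$
is non-zero, where brackets denote elements of $\Gamma$, so the product is non-zero. This means that for large $j$ some residue class modulo $r_1$ occurs an odd number of times among the shifts in \eqref{weil}. Weil's bound now gives \eqref{weil}.

Thus Conjecture \ref{chow} holds in rank $d$ and fails in rank $d+1$. By Sections \ref{chow-sec} and \ref{back-sec}, the same is true of Conjectures \ref{ell}, \ref{sar} and \ref{loc}. This proves Proposition \ref{strict}.

\end{document}
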